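# Stiffness and Crossover Exponents of Dilute Spin Glasses near and above Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the stiffness exponent $y_P$ of the Edwards-Anderson spin glass at the bond percolation threshold, and the thermal-percolative crossover exponent $\phi$. In high dimensions we prove that $y_P=(d-10)/2$ and that the spin-glass susceptibility crosses over with $\phi=1$. The proofs are unconditional for $d\ge11$, and hold for all $d>6$ given the standard mean-field decay of the percolation two-point function. Hence the relation $\phi=-\nu y_P$ fails above six dimensions, and the inequality $y_P\le0$ fails above ten. For $d=6-\epsilon$, a two-loop renormalization-group calculation gives $\phi=1+\epsilon/42+(21\pi^2-100)\epsilon^2/74088$. This equals the exponent of random resistor networks at first order and exceeds it at second order.

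---

Dilution destroys the order of a frustrated magnet at a zero-temperature critical point, where geometry and frustration compete. The standard model for this is the Edwards-Anderson spin glass [1] on the hypercubic lattice,

$$H=-\sum_{\langle x,y\rangle}J_{xy}s_xs_y,\qquad s_x=\pm1. \tag{1}$$

Each bond is occupied with probability $p$. Occupied bonds carry independent couplings with a symmetric density $P(J)\le P_m$. We assume that $P$ has finite variance and is continuous and positive at $J=0$, as for Gaussian bonds.

Consider the sample $\{0,\dots,L\}\times\{1,\dots,L\}^{d-1}$, with free or periodic sides, and fix the spins on the faces $x_1=0$ and $x_1=L$. Reversing one face changes the ground-state energy by $\Delta E$, with standard deviation $\sigma(\Delta E)$. The scaling theory of Banavar, Bray and Feng [2] ties its behavior at the percolation threshold $p_c$ to the phase boundary:

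$$\sigma(\Delta E)\sim L^{y_P},\qquad T_g\sim(p-p_c)^\phi,\qquad \phi=-\nu y_P. \tag{2}$$

Here $\nu$ is the correlation-length exponent of percolation. Boettcher and Marchetti [3] estimated $y_P$ numerically for $d=2,\dots,7$; see also the review [4]. They argued that $y_P\le0$, extrapolated to $y_P/d\to0$, and left the mean-field theory as an open problem.

We solve that problem. Let $\tau_p(x,y)$ be the probability that $x$ and $y$ are connected, let $|\cdot|$ be the maximum norm, and write $\asymp$ for equality up to bounded factors. Our only hypothesis is

$$d>6,\qquad \tau_{p_c}(x,y)\asymp G(x,y)\equiv(1+|x-y|)^{2-d}. \tag{3}$$

This is a theorem for $d\ge11$ [5] and is expected for all $d>6$. From it we prove that at $p=p_c$,

$$\sigma(\Delta E)\asymp L^{(d-10)/2},\qquad\text{so that}\qquad y_P=\frac{d-10}{2}. \tag{4}$$

The exponent $\phi$ must then be found separately. Let $\chi_{\rm SG}$ be the upper or lower limit of $|\Lambda|^{-1}\sum_{x,y\in\Lambda}\mathbb E\langle s_xs_y\rangle^2$ over large cubes $\Lambda$ with free boundaries, where $\mathbb E$ is the disorder average. We prove that there are constants $\lambda_1,\lambda_2,\delta>0$ such that, for $T>0$ and $|p-p_c|$ small,

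$$\chi_{\rm SG}\asymp(|p-p_c|+T)^{-1}\qquad\text{if }T\ge\lambda_2(p-p_c), \tag{5}$$

$$\chi_{\rm SG}\ge(p-p_c)^{-1-\delta}\qquad\text{if }T\le\lambda_1(p-p_c). \tag{6}$$

In the crossover form $\chi_{\rm SG}\approx|p-p_c|^{-1}F_\pm(T/|p-p_c|^\phi)$, Eq. (5) forces $\phi=1$. Equations (5) and (6) together place the divergence of $F_+$, which is the phase boundary in the scaling limit, between two straight lines. At fixed $p>p_c$ they give $T_g\le\lambda_2(p-p_c)$. They do not prove that $T_g>0$.

For $d=6-\epsilon$ we obtain

$$\phi=1+\frac{\epsilon}{42}+\frac{21\pi^2-100}{74088}\,\epsilon^2+O(\epsilon^3). \tag{7}$$

Unlike Eqs. (4)–(6), this is a result of perturbative renormalization and not a theorem. Table I compares our values with those of Ref. [3].

**Table I.** Exponents from the simulations of Ref. [3] and from this work. For $d\le6$ we evaluate Eq. (7) without resummation and use $y_P=-\phi/\nu$, with $\nu$ as quoted in Ref. [3].

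| $d$ | $y_P$ [3] | $\phi$ [3] | $y_P$ | $\phi$ | Status |
|---|---|---|---|---|---|
| 3 | −1.289(6) | 1.127(5) | −1.24 | 1.084 | two loops |
| 4 | −1.574(6) | 1.1(1) | −1.50 | 1.053 | two loops |
| 5 | −1.84(2) | 1.05(2) | −1.80 | 1.025 | two loops |
| 6 | −2.01(4) | 1.00(2) | −2 | 1 | $\epsilon=0$ |
| 7 | −2.28(6) | 1.14(3) | −3/2 | 1 | proved given Eq. (3) |
| 8–10 | | | $(d-10)/2$ | 1 | proved given Eq. (3) |
| ≥ 11 | | | $(d-10)/2$ | 1 | proved |

The corresponding exponents of unfrustrated systems have long been known. Dilute Ising ferromagnets have $\phi=1$ in the variable $e^{-2J/T}$ [6,7]. Resistor networks have $\phi_R=1+\epsilon/42+4\epsilon^2/3087+O(\epsilon^3)$ [8,9]. For $\pm J$ spin glasses, exact cancellations lead to a different zero-temperature transition [10]. For continuous bonds, $\phi=1$ is the natural mean-field guess, since a chain of $L^2$ bonds has a weakest bond of order $L^{-2}$. Equation (4) combines this scale with the $L^{d-6}$ spanning clusters that exist above six dimensions [11], which contribute with random signs. The task is to control the frustrated loops and the atypical clusters.

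We begin with three inequalities that hold on any fixed graph of occupied bonds. Bonds inside the two faces play no role and are dropped. A *crossing* is a self-avoiding occupied path between the faces. Let $\Delta_{\mathcal K}$ be the contribution of a cluster $\mathcal K$ to $\Delta E$. If a set $W$ of bonds meets every crossing in $\mathcal K$, then

$$|\Delta_{\mathcal K}|\le2\sum_{e\in W}|J_e|. \tag{8}$$

To see this, flip all spins that remain connected to the reversed face when $W$ is removed. This turns either ground state into a trial state for the other boundary condition.

If $\mathcal K$ contains a crossing of $n$ bonds, then

$$\mathbb P(|\Delta_{\mathcal K}|\le t)\le P_mnt,\qquad\text{hence}\qquad \mathbb E\Delta_{\mathcal K}^2\ge\frac1{8P_m^2n^2}. \tag{9}$$

Indeed, as a function of one coupling $J_e$, each ground-state energy has the form ${\rm const}-|J_e-j|$, with $j$ the critical value of that bond [12]. The two ground states disagree on $e$ exactly when $J_e$ lies between their two critical values. On that interval $\Delta_{\mathcal K}$ is linear with slope $\pm2$. So the probability that they disagree on $e$ while $|\Delta_{\mathcal K}|\le t$ is at most $P_mt$. They must disagree on some bond of the crossing, and Eq. (9) follows.

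Finally, if $x$ and $y$ are joined by a path of $n$ bonds, then

$$\mathbb E\langle s_xs_y\rangle^2\ge1-2P_mTn. \tag{10}$$

For a single bond, $\langle s_xs_y\rangle=\tanh[(J_{xy}+j)/T]$ with $j$ independent of $J_{xy}$, and $\int{\rm sech}^2(J/T)\,dJ=2T$. For a path, use two replicas and $q_x=s_xs'_x$. Then $1-\langle s_xs_y\rangle^2=\langle|q_x-q_y|\rangle$, which obeys the triangle inequality.

We also need some facts about percolation. Let $\mathcal K_x$ be the cluster of $x$ and $\chi(p)=\mathbb E|\mathcal K_0|$. Chemical distance means distance along occupied bonds. The constants $c,C>0$ may change from line to line. We use the van den Berg-Kesten (BK) inequality [13], by which the probability of bond-disjoint connections is at most the product of their probabilities. We also use the tree-graph bounds $\mathbb E|\mathcal K_x|^k\le C_k(\max_y\mathbb E|\mathcal K_y|)^{2k-1}$ [14]. Under Eq. (3), the following are known for $p\le p_c$.

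1. $\chi(p)\asymp(p_c-p)^{-1}$ [14], and $\mathbb P(|\mathcal K_0|\ge n)\le Cn^{-1/2}$ [15].
2. $\mathcal K_0$ reaches chemical distance $n$ with probability at most $C/n$ [16].
3. The origin is connected to the surface of $[-r,r]^d$ with probability at most $Cr^{-2}e^{-cr\sqrt{p_c-p}}$. The mean number of surface sites connected to it within the cube is at most $Ce^{-cr\sqrt{p_c-p}}$ [17].
4. At $p_c$, for any fixed $M>1$, sites $x,y\in[-r,r]^d$ are connected within $[-Mr,Mr]^d$ with probability at least $c_MG(x,y)$ [18].
5. The probability of a connection within the half-space $x_1\ge0$ is at most $C(1+x_1)(1+y_1)(1+|x-y|)^{-d}$ [19].

In a sample of width $L$ and length at most $3L$, the two-point function is at most $CG$. For free sides this is immediate. For periodic sides, lifting the exploration of a cluster to the covering slab bounds the two-point function by a sum over periodic images [20]. By fact 5, all images but the nearest add at most $CL^2\sum_{m\in\mathbb Z^{d-1}\setminus0}(L|m|)^{-d}\le CL^{2-d}$. Sums over such a sample obey

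$$\sum_yG(x,y)\le CL^2,\qquad\sum_{u,v}G(x,u)G(u,v)G(v,y)\le C(1+|x-y|)^{6-d}. \tag{11}$$

We now prove Eq. (4), starting with the upper bound. Given the occupied bonds, the $\Delta_{\mathcal K}$ are independent. Each is symmetric, since it changes sign with the couplings to one face. Therefore

$$\sigma^2=\mathbb E\sum_{\mathcal K}\Delta_{\mathcal K}^2. \tag{12}$$

Every crossing contains a segment that runs from the plane $x_1=\lfloor L/3\rfloor$ to the plane $x_1=\lceil2L/3\rceil$ and stays between them. Let $W$ consist of the weakest bond of every such segment. It meets all crossings.

Put $r=\lfloor L/30\rfloor$. Given $t$, call a bond *strong* if $|J|>t$. Let $\mathcal E_t(x)$ be the event that $x$ lies on a self-avoiding occupied path $\Gamma$ whose two halves both reach distance $4r$ from $x$, one half being strong. Let $\mathcal E_t(x,y)$ require in addition that $y$ is connected to $x$ and lies on such a path $\Gamma'$, with no condition on strength.

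Suppose that $e,f\in W$ lie in one cluster and $|J_f|\le|J_e|=t$. Then $\mathcal E_t(x,y)$ holds for an end $x$ of $e$ and an end $y$ of $f$. These events are increasing in the states vacant, weak and strong. Conditioning $e$ and $f$ to be occupied and weak therefore raises their probability by at most a factor $p_c^{-2}$. With $\bar t=\min(t,1)$, Eqs. (8) and (12) give

$$\sigma^2\le C\int_0^\infty dt\,P(t)\,t^2\Big[\sum_x\mathbb P(\mathcal E_t(x))+\bar t\sum_{x,y}\mathbb P(\mathcal E_t(x,y))\Big]. \tag{13}$$

Call an occupied path an *arm* if it reaches distance $r/2$ from its start. Strong bonds have density at most $p_c-c\bar t$. By fact 3, an arm from a given site has probability at most $CL^{-2}$. A strong arm has probability at most $CL^{-2}\kappa$, where $\kappa=e^{-cL\sqrt{\bar t}}$. Thus $\mathbb P(\mathcal E_t(x))\le CL^{-4}\kappa$. We claim that

$$\sum_y\mathbb P(\mathcal E_t(x,y))\le CL^{-2}\kappa. \tag{14}$$

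Stop the halves of $\Gamma'$ at distance $r$ from $y$. If $|x-y|>2r$, stop those of $\Gamma$ at distance $r$ from $x$, which makes the two paths disjoint. Otherwise stop them at distance $4r$. There are two cases.

In the first case, both halves of $\Gamma'$ meet $\Gamma$. Their first meeting points $z,z'$ lie within $3r$ of $x$. The sites $x,z,z'$ cut $\Gamma$ into two inner pieces and two arms, one of them strong. The pieces of $\Gamma'$ from $y$ to $z$ and $z'$ are bond-disjoint from all of these. The four inner connections form a square through $x$, or a triangle joined to $x$ by one line. By Eq. (11), either diagram sums to at most $CL^2$. The arms supply $CL^{-4}\kappa$, as required.

In the second case, some half of $\Gamma'$ misses $\Gamma$. If the other half meets $\Gamma$, follow it from $y$ to the first meeting point $z$. If both miss, take a shortest occupied path from $\Gamma'$ to a site $z\in\Gamma$, and precede it by the piece of $\Gamma'$ from $y$. Either way, $y$ has an arm and a path to $z$, bond-disjoint from each other and from $\Gamma$. Let $v$ be the first site of the strong half at distance $\lfloor r/2\rfloor$ from $x$.

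- If $z$ is not on the strong half, we have a strong arm at $x$, a path from $x$ to $y$, and an arm at $y$. The sum is at most $CL^{-4}\kappa L^2$.
- If $z$ is on the strong half before $v$, we have arms at $x$ and $y$, a strong arm at $z$, and paths from $z$ to $x$ and to $y$. The sum is at most $CL^{-6}\kappa L^4$.
- Otherwise we have arms at $x$ and $y$, a strong path from $x$ to $v$ inside the cube of radius $\lfloor r/2\rfloor$, and a path from $v$ to $y$. By the second part of fact 3, the sum is at most $CL^{-4}\kappa L^2$.

This proves Eq. (14). The range $t>1$ contributes an exponentially small amount to Eq. (13), and the rest is at most

$$C\int_0^\infty\big(L^{d-4}t^2+L^{d-2}t^3\big)e^{-cL\sqrt t}\,dt\le CL^{d-10}.$$

For the lower bound, Eqs. (9) and (12) reduce the task to finding, on average, $cL^{d-6}$ clusters with a crossing of at most $CL^2$ bonds. Extend the sample to $-L\le x_1\le2L$, and let $\tau$ be its two-point function. Take cubes $X,Z,Y$ of side $L/10$, centered on the axis at $x_1=-L/10$, $L/2$ and $11L/10$. Let $x\in X$, $z\in Z$ and $y\in Y$, and let $z'$ lie $h$ steps from $z$ along the axis, with $h$ fixed and $L$ large. By fact 4, $\tau(x,z)$ and $\tau(z',y)$ are at least $cL^{2-d}$.

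We join these two connections by the method of Ref. [14]. Condition on $\mathcal K_x$ and use BK. The probability that both connections occur, in different clusters, is then at least

$$\tau(x,z)\tau(z',y)-C\sum_{u,v}G(x,u)G(u,z)G(u,v)G(z',v)G(v,y). \tag{15}$$

Now $G(x,u)G(u,z)\le CL^{2-d}[G(x,u)+G(u,z)]$, and likewise for $v$. By Eq. (11), the subtracted term is at most $CL^{4-2d}h^{6-d}$. For a large fixed $h$, expression (15) is thus at least $cL^{4-2d}$.

In such a configuration, occupy the $h$ bonds from $z$ to $z'$ one at a time until $x$ and $y$ become connected. The last bond added is pivotal for that connection, and the modification costs a bounded factor in probability. Summing over $z$, the number $N$ of occupied pivotal bonds has $\mathbb EN\ge cL^{4-d}$. BK and Eq. (11) give $\mathbb EN^2\le CL^{6-d}$. Hence $\tau(x,y)\ge(\mathbb EN)^2/\mathbb EN^2\ge cL^{2-d}$.

The mean number of connected pairs in $X\times Y$ is therefore at least $cL^{d+2}$. The mean sum of their chemical distances is at most $\sum_{x,u,y}\tau(x,u)\tau(u,y)\le CL^{d+4}$. So on average $cL^{d+2}$ of them lie within chemical distance $CL^2$. We count the number $\mathcal N$ of clusters containing such a pair as in Ref. [11]. The Cauchy-Schwarz and tree-graph inequalities give

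$$cL^{2d+4}\le\mathbb E\mathcal N\cdot\mathbb E\sum_{\mathcal K}|\mathcal K|^4\le CL^{d+10}\,\mathbb E\mathcal N.$$

Thus $\mathbb E\mathcal N\ge cL^{d-6}$. Each of these clusters contains a short crossing of the original sample, and these crossings lie in distinct clusters of that sample. This completes the proof of Eq. (4).

We turn to positive temperature and Eq. (5). The upper bound is a standard comparison [7]. The quantity $|\langle s_xs_y\rangle|$ is at most the correlation of the ferromagnet with couplings $|J|$. That correlation is at most the connection probability when bonds are kept independently with probability $1-e^{-2|J|/T}$. Averaging gives $\chi_{\rm SG}\le\chi(p(1-cT))$, and fact 1 applies if $\lambda_2$ is large.

For the lower bound, put $n=1/(4P_mT)$ and $p'=\min(p,p_c-AT)$, with the constant $A$ so large that $\chi(p')\le n/2$. By Eq. (10), $\chi_{\rm SG}$ is at least half the mean number of sites within chemical distance $n$ of the origin. This number increases with $p$. At $p'$, BK bounds the mean sum of all chemical distances from the origin by $\chi(p')^2$. The number is therefore at least $\chi(p')-\chi(p')^2/n\ge\chi(p')/2$, which proves Eq. (5).

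To prove Eq. (6), we show that large subcritical clusters, joined by the remaining bonds, form a locally tree-like graph on which Eq. (10) forces long correlations. Write $p-p_c=K\zeta$, with a large constant $K$ to be chosen. Until then, $c$ and $C$ do not depend on $K$. By fact 1 and the mean value theorem, there is $p_0\in[p_c-C\zeta,p_c-\zeta]$ with $\chi'(p_0)\ge c\zeta^{-2}$. By Russo's formula [13], this means that at $p_0$

$$\sum_{v\sim0}\mathbb E\big[|\mathcal K_0||\mathcal K_v|;\ \mathcal K_0\ne\mathcal K_v\big]\ge c\zeta^{-2}, \tag{16}$$

where $v$ runs over the neighbors of the origin.

Call a cluster *good* if $M^{-1}\le\zeta^2|\mathcal K|\le M$ and its chemical diameter is at most $M/\zeta$. Then $\mathbb E[|\mathcal K_0|;\text{not good}]\le CM^{-1/2}\zeta^{-1}$. For small clusters this follows from fact 1, and for large ones from $\mathbb E|\mathcal K_0|^2\le C\chi^3$. For long ones it follows from fact 2 and Cauchy-Schwarz. Given $\mathcal K_0$, the cluster of a site outside it has mean size at most $\chi$. So for a large fixed $M$, pairs of good clusters carry half of the bound (16). A given bond therefore joins two distinct good clusters with probability at least $c\zeta^2$.

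Now raise the density from $p_0$ to $p$ by adding each bond independently with probability $(p-p_0)/(1-p_0)\asymp K\zeta$. Form a multigraph whose vertices are the good $p_0$-clusters inside $\Lambda$ and whose edges are the added bonds between distinct ones. Good clusters have bounded diameter, so boundary effects vanish as $\Lambda$ grows. The mean numbers per lattice site satisfy

$$\begin{aligned}
\text{vertices}&\le C\zeta^3,\\
\text{edges}&\ge cK\zeta^3,\\
\text{paths on three distinct vertices}&\le CK^2\zeta^3,\\
\text{cycles of length }k\ge2&\le(CK)^k\zeta^{3+1/(d+1)}.
\end{aligned} \tag{17}$$

The first line holds because a site lies in a good cluster with probability at most $C\zeta$. The second follows from the preceding paragraph. For the third, BK gives a factor $\chi$ for the middle cluster, $C(K\zeta)^2$ for the added bonds, and $C\zeta^2$ for the end clusters.

For the last line, write $\tau=\tau_{p_0}$. Two sites $x,y$ share a cluster of size at least $\zeta^{-2}/M$ with probability at most

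$$M\zeta^2\,\mathbb E[|\mathcal K_x|;\,y\in\mathcal K_x]\le C\zeta\,(\tau*\tau)(x,y).$$

By BK, the density of $k$-cycles is then at most $(CK\zeta^2)^k\chi^{2k-4}\sup\tau^{*4}$. Since $\tau^{*3}(0,x)\le C/(1+|x|)$, we have $\sup\tau^{*4}\le C(m^d+\chi/m)$ for every $m\ge1$. Taking $m=\zeta^{-1/(d+1)}$ gives the stated bound.

Let $n$ be the even integer nearest to $\gamma\ln(1/\zeta)$. If $\gamma=\gamma(K)>0$ is small, deleting one edge from each cycle of length at most $2n$ removes $o(\zeta^3)$ edges per site. Next delete all edges at vertices of degree above $DK$. By the third line of Eq. (17), this removes at most $CK\zeta^3/D$ edges per site. For a large constant $D$, independent of $K$, at least $cK\zeta^3$ edges per site remain.

Let $\mathsf A$ be the adjacency matrix of the remaining graph. It has no cycle of length at most $2n$, so all walks of length $n$ between two vertices lift to walks with common endpoints on the covering tree. The norm bound for trees of bounded degree [21] gives $(\mathsf A^n)_{ij}\le(2\sqrt{DK})^n$.

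Let $\mathsf Q_{ij}$ be $\langle s_xs_y\rangle^2$ in the full system, averaged over the coupling values and over $x\in\mathcal K_i$, $y\in\mathcal K_j$. This is a Gram matrix of averaged overlaps $q_x$, so it is positive semidefinite. Its entries lie in $[0,1]$. By Eq. (10), $\mathsf Q_{ij}\ge1/2$ on every edge if $T\le\lambda_1K\zeta$ and $\lambda_1=\lambda_1(K)$ is small. The numbers $\mathbb E\,{\rm tr}(\mathsf A^k\mathsf Q)$ are the moments of a positive measure, so Hölder's inequality yields

$$(2\sqrt{DK})^n\,\mathbb E\sum_{i,j}\mathsf Q_{ij}\ \ge\ \mathbb E\,{\rm tr}(\mathsf A^n\mathsf Q)\ \ge\ \frac{[\mathbb E\,{\rm tr}(\mathsf A\mathsf Q)]^n}{[\mathbb E\,{\rm tr}\,\mathsf Q]^{n-1}}\ \ge\ (cK)^n\zeta^3|\Lambda|. \tag{18}$$

Fix $K$ so large that $cK\ge2e\sqrt{DK}$. Good clusters have at least $\zeta^{-2}/M$ sites, so $\chi_{\rm SG}\ge M^{-2}\zeta^{-1}e^n\ge c\zeta^{-1-\gamma}$. This proves Eq. (6) for any $\delta<\gamma$.

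Below six dimensions, loops matter on all scales, and we need a quantity that can be followed under renormalization. At $T=0$, a network between two terminal spins acts as a single coupling $J_{\rm eff}$. Define $R$ as the probability density of $|J_{\rm eff}|$ at zero. For networks in series $|J_{\rm eff}|$ is the smallest of the moduli, so $R$ is additive. We make the usual scaling assumption that the rescaled distribution of $J_{\rm eff}$ has a finite, nonzero density at the origin. Then $R\sim L^{-y_P}$.

A long chain has an exponentially distributed weakest bond. In suitable units, a *link* of length $\ell$ therefore has coupling density $\frac\ell2e^{-\ell|J|}$, and $R=\ell$. Parallel couplings add, so two parallel links have

$$R=2\int\frac{\ell_1\ell_2}{4}\,e^{-(\ell_1+\ell_2)|J|}\,dJ=\frac{\ell_1\ell_2}{\ell_1+\ell_2}. \tag{19}$$

This is the rule for resistors. Thus $R$ equals the electrical resistance $R_{\rm el}$ on every network of links with at most one loop.

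The equality ends at two loops. Take three parallel links, with couplings $J_1,J_2,J_3$, between two junctions. Let $S_1,S_2,S_3$ be the elementary symmetric polynomials of their lengths. Between the junctions, $R$ and $R_{\rm el}$ take the values

$$\rho=\int_{-\infty}^\infty\frac{dk}{\pi}\prod_{i=1}^3\frac{\ell_i^2}{\ell_i^2+k^2}=\frac{S_1S_3}{S_1S_2-S_3},\qquad\rho_{\rm el}=\frac{S_3}{S_2}. \tag{20}$$

Now place the terminals anywhere on this graph, at fractions $\alpha$ and $\beta$ of their links, measured from the same junction. We claim that

$$R-R_{\rm el}=(\alpha-\beta)^2(\rho-\rho_{\rm el}). \tag{21}$$

Integrating out $J_1$ gives $\rho=\ell_1\mathbb P(|J_1|>|J_2+J_3|)$. Link 1 is therefore unsatisfied in the ground state with probability $\frac12(1-\rho/\ell_1)$. Suppose the terminals lie on links 1 and 2. Then $R$ is the total density, at zero cost, of the excitations that reverse one terminal relative to the other. Cost here means half the energy.

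Flipping the first terminal alone is cheap when link 1 is unsatisfied and its two parts have nearly equal strength. By the memoryless property, the difference of these strengths is independent of $J_1$, and its modulus has density $2\alpha(1-\alpha)\ell_1$ at zero. This excitation contributes $\alpha(1-\alpha)(\ell_1-\rho)$. The second terminal likewise contributes $\beta(1-\beta)(\ell_2-\rho)$.

The remaining excitations reverse one junction relative to the other. The cheapest has density $\rho$ and cuts each link in its weaker part. It separates the terminals with probability $\alpha(1-\beta)+\beta(1-\alpha)$, independently of the $J_i$. Any other is cheap only if two quantities are small at once, and does not contribute. The total is

$$R=\alpha(1-\alpha)\ell_1+\beta(1-\beta)\ell_2+(\alpha-\beta)^2\rho.$$

If both terminals lie on link 1, put $\theta=|\alpha-\beta|$. The piece between them is weaker than the rest of the network with probability $\theta(1-\rho/\ell_1)$. Hence

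$$R=\theta\ell_1\big[1-\theta(1-\rho/\ell_1)\big]=\theta(1-\theta)\ell_1+\theta^2\rho.$$

In both cases Kirchhoff's laws give the same expression with $\rho_{\rm el}$ in place of $\rho$. This proves Eq. (21).

We insert these results into the cubic field theory of percolation, in the form given by Stenull, Janssen and Oerding [9,22]. Each line of a diagram is either conducting or insulating, the latter with a factor $-1$. The conducting lines are read as a network whose link lengths are their Schwinger parameters, and the diagram is weighted by $e^{-wR}$. The remaining weights describe the geometry of percolation alone. As in the treatment of nonlinear resistances and shortest paths [22], a change of observable changes only the function $R$.

Let the bare inverse propagator be $k^2+\mu+w$ and the cubic coupling be $g$. Put $u=g^2/(4\pi)^3$, and let $\mathcal L=\int d\ell/\ell\simeq2\ln L$ be the logarithmic integral over the total length. The one-loop self-energy carries the weight $\frac12g^2(e^{-wR}-e^{-w\ell_1}-e^{-w\ell_2})$, with $R$ from Eq. (19). It multiplies $k^2$, $\mu$ and $w$ by $1-u\mathcal L/12$, $1-u\mathcal L/2$ and $1-5u\mathcal L/12$, respectively. At the percolation fixed point $u_*=2\epsilon/7+O(\epsilon^2)$, this reproduces $1/\nu=2-5\epsilon/21$ and gives $-y_P=2-4\epsilon/21$. Thus $\phi=1+\epsilon/42$ to first order.

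At two loops, any term with an insulating line has at most one conducting loop. It therefore coincides with the resistor term, as do the one-loop counterterms. The two fully conducting diagrams each have symmetry factor $1/2$. Together they amount to the three-link graph, with symmetry factor $1/12$, on which both terminals are integrated over all positions. The momentum integrals in $d=6$ give $(4\pi)^{-6}S_2^{-3}$. Integrating $(\alpha-\beta)^2$ over the terminals gives $S_1^2/6$. By Eq. (21), the coefficient of $w$ exceeds its resistor value by

$$\frac{u^2}{72}\int d^3\ell\,\frac{S_1^2S_3^2}{S_2^4(S_1S_2-S_3)}=\frac{u^2}{72}\,I\,\mathcal L. \tag{22}$$

Substituting $b_i=1/\ell_i$ and fixing the scale by $b_1+b_2+b_3=1$, we find

$$I=\int db_1db_2\,\frac{B^2}{(1-b_1)(1-b_2)(1-b_3)},\qquad B=b_1b_2+b_2b_3+b_3b_1.$$

Since $\sum_i(1-b_i)=2$, symmetry allows us to replace the factor $1/(1-b_3)$ by $3/2$. Using $(1-b_1)(1-b_2)=B+b_3^2$ then gives

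$$\begin{aligned}
I&=\frac32\int db_1db_2\Big[B-b_3^2+\frac{b_3^4}{(1-b_1)(1-b_2)}\Big]\\
&=\frac32\Big[\frac1{24}-\int_0^1\frac{2b^4\ln b}{1+b}\,db\Big]=\frac{\pi^2}4-\frac73.
\end{aligned} \tag{23}$$

The integral is finite, so the difference between the two theories has no subdivergence. It raises $-y_P$ by $u_*^2I/36$. With $\nu=1/2+O(\epsilon)$,

$$\phi-\phi_R=\frac{3\pi^2-28}{10584}\,\epsilon^2+O(\epsilon^3). \tag{24}$$

Adding the known expansion of $\phi_R$ yields Eq. (7).

The coefficient in Eq. (24) is positive and small, about $1.5\times10^{-4}$. This suggests that $-y_P$ stays slightly above the resistance exponent $\phi_R/\nu$ even in low dimensions, where the truncated series is less accurate than the simulations. Published data are consistent with this. In $d=2$ and $3$, the resistance exponents are $0.9826(8)$ and $1.283(3)$ [23], against $-y_P=0.993(3)$ and $1.289(6)$ [3].

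In high dimensions our results change the picture drawn from simulations. The ratio $y_P/d$ tends to $1/2$ and not to zero, and $\phi$ does not rise again above $d=6$. If Eq. (3) holds in $d=7$, the estimate $y_P=-2.28(6)$, obtained from $L\le15$, cannot be asymptotic. The relation $\phi=-\nu y_P$ fails because temperature competes with the stiffness of a single cluster, whereas $\Delta E$ sums over all spanning clusters. Above six dimensions it is replaced by $\phi=-\nu[y_P-(d-6)/2]$. For $d\ge11$ the defect energy at $p_c$ even grows with $L$, while $\chi_{\rm SG}$ is finite at every $T>0$. A positive stiffness exponent, measured between fixed faces, therefore does not by itself imply spin-glass order.

---

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] J. R. Banavar, A. J. Bray, and S. Feng, Phys. Rev. Lett. **58**, 1463 (1987).

[3] S. Boettcher and E. Marchetti, arXiv:0710.0041.

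[4] S. Boettcher, arXiv:2407.14646.

[5] T. Hara, Ann. Probab. **36**, 530 (2008); R. Fitzner and R. van der Hofstad, Electron. J. Probab. **22**, 43 (2017).

[6] A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).

[7] M. Aizenman, J. T. Chayes, L. Chayes, and C. M. Newman, J. Phys. A **20**, L313 (1987); C. M. Newman, *Topics in Disordered Systems* (Birkhäuser, 1997).

[8] A. B. Harris, S. Kim, and T. C. Lubensky, Phys. Rev. Lett. **53**, 743 (1984); T. C. Lubensky and J. Wang, Phys. Rev. B **33**, 4998 (1986).

[9] O. Stenull, H. K. Janssen, and K. Oerding, Phys. Rev. E **59**, 4919 (1999), arXiv:cond-mat/9812413.

[10] L. Klein, J. Adler, A. Aharony, A. B. Harris, and Y. Meir, Phys. Rev. B **40**, 4824 (1989).

[11] M. Aizenman, Nucl. Phys. B **485**, 551 (1997); see also S. Chatterjee, J. Hanson, and P. Sosoe, arXiv:2107.14347.

[12] C. M. Newman and D. L. Stein, Commun. Math. Phys. **224**, 205 (2001).

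[13] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[14] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[15] D. J. Barsky and M. Aizenman, Ann. Probab. **19**, 1520 (1991).

[16] G. Kozma and A. Nachmias, Invent. Math. **178**, 635 (2009). Their bound is uniform over subgraphs and so covers $p<p_c$.

[17] T. Hutchcroft, E. Michta, and G. Slade, arXiv:2107.12971, Theorems 1.2 and 2.3, the latter applied to each face of the cube. The critical arm bound is due to G. Kozma and A. Nachmias, J. Amer. Math. Soc. **24**, 375 (2011).

[18] S. Chatterjee and J. Hanson, arXiv:1810.03750, Theorem 2.

[19] R. Panis and B. Schapira, arXiv:2512.13624.

[20] I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996); M. Heydenreich and R. van der Hofstad, Commun. Math. Phys. **270**, 335 (2007).

[21] H. Kesten, Trans. Amer. Math. Soc. **92**, 336 (1959).

[22] H. K. Janssen and O. Stenull, Phys. Rev. E **61**, 4821 (2000), arXiv:cond-mat/9910427.

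[23] P. Grassberger, Physica A **262**, 251 (1999); B. Kozlov and M. Laguës, Physica A **389**, 5339 (2010).
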